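\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\renewcommand{\SS}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp inverse localization]{Sharp inverse localization on hyperbolic spaces\\ and the role of multiplicity}
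\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Garc\'\i a-Ruiz and Peralta-Salas showed that an even or odd solution of $\De v+v=0$ can be approximated by a rescaled eigenfunction of the harmonic oscillator on $\HH^d(\ka)$, near the minimum of the potential and for some $\ka>0$. We remove the parity hypothesis and give upper and lower bounds for the error that are uniform in the curvature, the eigenvalue and the base point. These bounds determine where in the classically allowed region all solutions can be approximated, and show that the best error is $\ka^{4+o(1)}$. We also show that multiplicity alone produces the phenomenon. For a general rotationally symmetric operator, including the Coulomb operator, inverse localization holds at most points if and only if the number of angular momenta in the eigenspace tends to infinity. Without any symmetry, it holds on a set of positive volume whenever the multiplicity has the maximal order of growth.
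\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold of dimension $d\geq2$. We study the local shape of the real square-integrable solutions of
\[
\De_M\psi+(\la-W)\psi=0\,.
\]
At a point $p$ of the classically allowed region $\{W<\la\}$, these functions oscillate with wave number $\mu:=(\la-W(p))^{1/2}$. After choosing an orthonormal frame at~$p$, it is thus natural to compare the rescaled eigenfunction
\[
\psi_p(y):=\psi\circ\exp_p(y/\mu)\,,\qquad y\in\RR^d\,,
\]
with the real solutions of the Helmholtz equation
\begin{equation}\label{Helm}
\De v+v=0\quad\text{in }\RR^d\,.
\end{equation}
Given such a solution $v$, a ball $B\subset\RR^d$ and an integer $k\geq0$, we set
\[
\cE(\la,p):=\inf_\psi\|\psi_p-v\|_{C^k(B)}\,,
\]
where $\psi$ ranges over the eigenspace of~$\la$. \emph{Inverse localization} is the property that this error can be made small for every~$v$. All our estimates are uniform in the frame, so we omit it from the notation.

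Inverse localization is known for the Euclidean harmonic oscillator~\cite{EHP}, for round spheres~\cite{EPT}, for some flat tori~\cite{tori} and for some integrable polygons~\cite{billiards}. A quantitative version on the three-torus was recently obtained by Charron~\cite{Charron}. The property fails on generic tori~\cite{tori} and on Euclidean balls~\cite{billiards}, and it would follow from Berry's random wave conjecture on chaotic manifolds~\cite{GR}.

Our starting point is the work of Enciso, Garc\'\i a-Ruiz and Peralta-Salas~\cite{EGP} on the harmonic oscillator of the hyperbolic space $\HH^d(\ka)$ of curvature~$-\ka^2$:
\[
H_\ka:=-\De_\ka+W\,,\qquad W:=\alpha\ka^{-2}\tanh^2(\ka\rho)\,,\qquad \rho:=\dist(\cdot,p_0)\,.
\]
Here $\alpha>0$ is fixed. This operator has finitely many eigenvalues, and each eigenspace is even or odd with respect to~$p_0$. Theorem~1.1 of~\cite{EGP} says that, if $v$ is even or odd, then $\cE(\la,p_0)$ can be made arbitrarily small by a suitable choice of $\ka$ and~$\la$.

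Our first objective is to estimate $\cE(\la,p)$ for all $v$, $\ka$, $\la$ and~$p$. The answer involves two dimensionless quantities, in which $\rho=\dist(p,p_0)$:
\begin{equation}\label{par}
L:=\frac\mu\ka\tanh(\ka\rho)\,,\qquad \ep:=\frac{\alpha\,(1+L)}{\mu^4\cosh^2(\ka\rho)}\,.
\end{equation}
When $\ka\rho$ is bounded, $L$ is comparable to the number of wavelengths between $p$ and~$p_0$. The number $\ep$ measures the variation of the potential over one wavelength.

\begin{theorem}\label{T1}
Let $v\neq0$ be any solution to~\eqref{Helm}. Fix a ball $B$ and integers $k\geq0$, $m\geq1$. There are constants $C=C(v,B,k,m)$ and $C_0=C_0(v,B)$ such that the following holds for every $\ka>0$, every eigenvalue $\la$ of $H_\ka$ and every point $p$ with $W(p)<\la$:
\begin{enumerate}
\item $\cE(\la,p)\leq C(\ep+L^{-m})$.
\item If $p=p_0$ and $v$ has the parity of the eigenspace, then $\cE(\la,p_0)\leq C\ep=C\alpha\la^{-2}$.
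\item If $\mu\geq C_0\ka$, then $\cE(\la,p)\geq C^{-1}\min\{1,\ep\}$.
\end{enumerate}
\end{theorem}

Part (ii) is the theorem of~\cite{EGP} with its optimal rate. Part (i) has no parity hypothesis, and it matches (iii) as soon as $L$ exceeds a fixed positive power of~$1/\ep$.

\begin{corollary}\label{C1}
Let $v\neq0$ be any solution to~\eqref{Helm}.
\begin{enumerate}
\item Fix $\rho>0$. For every sufficiently large eigenvalue $\la$ of any of the operators~$H_\ka$, and every $p$ at distance $\rho$ from~$p_0$, one has $\cE(\la,p)\asymp\la^{-3/2}$. In particular, some eigenfunction satisfies
\[
\|\psi\circ\exp_p(\la^{-1/2}\,\cdot)-v\|_{C^k(B)}\leq C\la^{-1}\,.
\]
\item As $\ka\to0$, the infimum of $\cE(\la,p)$ over all $\la$ and $p$ with $\mu\geq C_0\ka$ is $\ka^{4+o(1)}$. It is comparable to $\ka^4$ if $v$ is even or odd.
\item Along a sequence $(\ka_j,\la_j,p_j)$ with $\mu_j/\ka_j\to\infty$, one has $\cE(\la_j,p_j)\to0$ for all $v$, $B$ and $k$ if and only if
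\[
\mu_j\dist(p_j,p_0)\to\infty\qquad\text{and}\qquad \mu_j^{-3}|\nabla W(p_j)|\to0\,.
\]
\end{enumerate}
\end{corollary}

It is suggested in~\cite{EGP} that inverse localization should survive any perturbation that preserves the multiplicity of the eigenvalues. Our second objective is to turn this principle into a theorem. We fix $M$ and a potential~$V$, and consider eigenvalues
\begin{equation}\label{semi}
\la_j=h_j^{-2}E_j\quad\text{of}\quad-\De_M+h_j^{-2}V\,,\qquad h_j\to0\,,\quad E_j\to E\,,
\end{equation}
with multiplicities $m_j$. After a dilation to $\HH^d(1)$, the harmonic oscillator corresponds to $V=\alpha\tanh^2\rho$, $h=\ka^2$, and the Coulomb operator of~\cite{EGP} to $V=-\alpha\coth\rho$, $h=\ka^{1/2}$. High energy Laplace eigenfunctions correspond to $V=0$, $E=1$.

We call the operator \emph{radial} if, away from at most two poles, the metric is $d\rho^2+a(\rho)^2g_{\SS^{d-1}}$, with $\rho$ in an interval or a circle, and $V$ is a smooth function of~$\rho$. We allow Coulomb singularities at the poles and define the operator by its quadratic form. The \emph{angular momenta} of an eigenspace are the degrees of the spherical harmonics that occur in it.

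\begin{theorem}\label{T2}
Consider a radial operator such that $a^2(E'-V)$ is bounded above for some $E'>E$. Let $\Om\subset\{V<E\}$ be a compact set of positive volume that contains no pole. The following are equivalent:
\begin{enumerate}
\item The number of angular momenta of the eigenspace of $\la_j$ tends to infinity.
\item For all $v$, $B$, $k$ and $\eta>0$, \ $\Vol\{p\in\Om:\cE(\la_j,p)\geq\eta\}\to0$.
\end{enumerate}
In particular, \textup{(ii)} holds whenever $h_j^{d-2}m_j\to\infty$.
\end{theorem}

The threshold $h^{2-d}$ is optimal (Remark~\ref{R.sharp}). The theorem also shows that Coulomb eigenfunctions on hyperbolic spaces reproduce arbitrary solutions of the Helmholtz equation itself (Remark~\ref{R.Coul}). In~\cite{EHP2,EGP} they are compared with a zero energy Coulomb equation instead. Our last result requires no symmetry.

\begin{theorem}\label{T3}
Let $V$ be smooth, with $\{V\leq E'\}$ compact for some $E'>E$ and $dV\neq0$ on $\{V=E\}$. Suppose that $\liminf h_j^{d-1}m_j>0$. Then there are sets $G_j$, contained in a fixed compact subset of $\{V<E\}$, such that $\liminf\Vol(G_j)>0$ and
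\[
\Vol\{p\in G_j:\cE(\la_j,p)\geq\eta\}\to0\qquad\text{for all }v,B,k\text{ and }\eta>0\,.
\]
\end{theorem}

The order $h^{1-d}$ is the largest possible, and it is attained by the hyperbolic oscillator when $0<E<\alpha$. Theorem~\ref{T3} therefore covers every perturbation of its metric and potential that satisfies the geometric hypotheses and retains a fixed fraction of the multiplicity. We do not know whether, without symmetry, $h_j^{d-2}m_j\to\infty$ is already sufficient.

Moving the base point was used in~\cite{billiards} to avoid symmetry obstructions on polygons. The qualitative content of Theorem~\ref{T1}(i) is also in line with the asymptotics of spectral projectors for the Euclidean oscillator~\cite{HZZ} and for Zoll manifolds~\cite{CGK}. We do not use asymptotics of this kind. Theorem~\ref{T1} rests on exact eigenfunctions that resemble complex plane waves, which are introduced in Section~\ref{S.eig} and analyzed in Section~\ref{S.T1}. Theorems~\ref{T2} and~\ref{T3} are proved by duality in Sections~\ref{S.rad} and~\ref{S.gen}.

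\section{The harmonic oscillator operator in hyperbolic spaces}\label{S.eig}

A dilation transforms $H_\ka$ into $\ka^2H$, where
\[
H:=-\De_1+\ga(\ga+1)\tanh^2\rho\quad\text{on }\HH^d(1)\,,\qquad\ga(\ga+1)=\alpha\ka^{-4}\,,\quad\ga>0\,.
\]
It leaves $\cE$, $L$ and $\ep$ unchanged and replaces $\mu$ by $\mu/\ka$. Until Subsection~\ref{S.cor} we work with~$H$ and regard $\ga$ as a free parameter.

We realize $\HH^d(1)$ as the hyperboloid $x_0=(1+|x|^2)^{1/2}$, $x\in\RR^d$, so that $x_0=\cosh\rho$. With $\cD:=x\cdot\nabla$ one has $\De_1=\De_x+\cD^2+(d-1)\cD$, and hence
\begin{equation}\label{conj}
(H-d\ga)(x_0^{-\ga}F)=-x_0^{-\ga}\big[\De_x+\cD^2+(d-1-2\ga)\cD\big]F\,.
\end{equation}
The bound states are known (see \cite{Quesne} and \cite[Section 2]{EGP}). The eigenvalues are
\[
\la_N=d\ga+N(2\ga-N-d+1)\,,\qquad 0\leq N<\ga-\tfrac{d-1}2\,.
\]
(The formula in~\cite{EGP} differs from this one by an additive constant, which is immaterial there.) The angular momenta of $\la_N$ are the integers $0\leq l\leq N$ with $l\equiv N\pmod2$, so the eigenspace has parity $(-1)^N$. We note that
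\begin{equation}\label{labounds}
\ga N\leq\la_N\leq\ga(2N+d)\,,\qquad\la_N<\ga(\ga+1)+\tfrac{(d-1)^2}4\,.
\end{equation}

We shall use the following eigenfunctions, which are hyperbolic counterparts of the ridge polynomials on the ball~\cite{LS}. The dot product on $\CC^d$ is always bilinear.

\begin{lemma}\label{L.ridge}
For each eigenvalue $\la=\la_N$ there is a polynomial $f$ of degree $N$ and parity $(-1)^N$, with only real zeros, such that
\begin{equation}\label{ode}
(1+t^2)f''+(d-2\ga)tf'+(\la-d\ga)f=0\,.
\end{equation}
If $\xi\in\CC^d$ and $\xi\cdot\xi=1$, then $x_0^{-\ga}f(x\cdot\xi)$ is a complex-valued eigenfunction with eigenvalue~$\la$.
\end{lemma}

\begin{proof}
The operator $(1+t^2)\pd_t^2+(d-2\ga)t\pd_t$ maps $t^j$ to $(d\ga-\la_j)t^j+j(j-1)t^{j-2}$. As $\la_0<\dots<\la_N$, it has a polynomial eigenfunction of each degree $j\leq N$, with parity $(-1)^j$. Since $2N+d-1<2\ga$, it is symmetric on polynomials of degree at most $N$ for the weight $(1+t^2)^{d/2-\ga-1}$. The eigenfunction $f$ of degree $N$ is thus orthogonal to all polynomials of lower degree, so it has $N$ real zeros. The last assertion follows from~\eqref{conj}. Square integrability for the volume $dx/x_0$ is again the condition $2N+d-1<2\ga$.
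\end{proof}

Next we write down the rescaled equation. Let $\rho$ be the distance from $p$ to~$p_0$, and set
\[
\chi:=\cosh\rho\,,\qquad T:=\tanh\rho\,,\qquad\text{so that}\qquad L=\mu T\,,\quad\ep=\frac{\ga(\ga+1)(1+L)}{\chi^2\mu^4}\,.
\]
After a rotation, $p$ lies on the nonnegative $x_1$-axis. We use the frame whose vectors point along the coordinate axes, and write $y=(y_1,y')$. Then $\exp_p(y/\mu)$ is the point
\begin{equation}\label{coords}
x_0=\chi z_0(1+Tz_1)\,,\qquad x=z_0\big(\chi(T+z_1),z'\big)\,,
\end{equation}
where
\[
z_0:=\cosh\frac\varrho\mu\,,\qquad z=(z_1,z'):=\frac{\tanh(\varrho/\mu)}{\varrho}\,y\,,\qquad\varrho^2:=y\cdot y\,.
\]
These expressions are holomorphic for $y\in\CC^d$ with $|y|<\mu$. Let $\De_\SS:=\sum_{i<j}(y_i\pd_j-y_j\pd_i)^2$ and $A:=(d-1)\,y\cdot\nabla-\De_\SS$.

\begin{lemma}\label{L.eq}
If $\mu\geq d-1$, then $\mu^{-2}\leq\frac43\ep/(1+L)$. For large $\mu$, the rescaled eigenfunctions satisfy $P\psi_p=0$ with
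\begin{equation}\label{P}
P=\De+1+\frac{\ep}{1+L}\big(\theta A-2Ly_1-y\cdot y\big)+O(\ep/\mu)\,,\qquad0<\theta\leq\tfrac49\,.
\end{equation}
The error is a second order operator whose coefficients are holomorphic and $O(\ep/\mu)$ on any fixed bounded subset of~$\CC^d$.
\end{lemma}

\begin{proof}
By~\eqref{labounds}, $\mu^2\leq\ga(\ga+1)\chi^{-2}+\mu^2/4$, which is the first claim. With $s:=\varrho/\mu$, the rescaled Laplacian is
\[
\De+(d-1)\frac{s\coth s-1}{\varrho^2}\,y\cdot\nabla+\frac{(s/\sinh s)^2-1}{\varrho^2}\,\De_\SS=\De+\frac{A}{3\mu^2}+O(\mu^{-4})\,.
\]
The rescaled zeroth order coefficient is $1-q$, where by~\eqref{coords}
\[
q=\frac{\ga(\ga+1)}{\mu^2}\big(\chi^{-2}-x_0^{-2}\big)=\frac\ep{1+L}\big(2Ly_1+y\cdot y+O(T^2+\mu^{-1})\big)\,.
\]
Since $T^2\leq L/\mu$, we obtain~\eqref{P} with $\theta:=(1+L)/(3\ep\mu^2)$.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S.T1}

\subsection{Complex plane waves}
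Set
\[
\de:=\ep+L^{-1}\,,\qquad\beta:=\ga T/\mu\,,\qquad Q:=\{\zeta\in\CC^d:\zeta\cdot\zeta=-1\}\,,
\]
and consider the nonempty open subsets of $Q$ given by
\[
U_\pm:=\big\{\zeta\in Q:\ |\zeta|<2,\ |\zeta_1-\tfrac{i\pm1}2|<\tfrac1{10}\big\}\,.
\]
We take $U:=U_+$ if $\beta\leq1$ and $U:=U_-$ otherwise. In this subsection all constants depend only on~$d$.

\begin{lemma}\label{L.plane}
If $\de$ is small enough, for each $\zeta\in U$ there is a complex-valued rescaled eigenfunction $u_\zeta$ such that
\[
u_\zeta(y)=\exp\big[\zeta\cdot y+O\big(\de(1+|y|)^2\big)\big]\qquad\text{for }y\in\CC^d,\ |y|\leq c/\de\,.
\]
\end{lemma}

\begin{proof}
We shall repeatedly use that $\mu\geq L\geq1/\de$ and that
\begin{equation}\label{small}
\frac{(1+\beta)^2}{\chi^2L}\leq2\de\,,\qquad\frac{\ga}{\chi^2\mu^2}=\frac\beta{\chi^2L}\leq\de\,.
\end{equation}
The latter bounds follow from $\beta^2/(\chi^2L)=\ga^2L/(\chi^2\mu^4)\leq\ep$.

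\emph{Step 1: choice of the eigenfunction.} Put
\[
Z:=\beta+\zeta_1\,,\qquad a:=\zeta'/Z\in\CC^{d-1}\,,\qquad b:=1+a\cdot a\,.
\]
Then $|Z|\asymp1+\beta$ and $|a|\leq C/(1+\beta)$. Since $\zeta\in Q$, the number $Z$ is a root of
\[
\mathsf q(X):=bX^2-2\beta X+1+\beta^2\,.
\]
That is, $b=2\beta/Z-(1+\beta^2)/Z^2$. Taking imaginary parts,
\[
\Im b=\frac{2\Im\zeta_1}{|Z|^4}\Big[\beta(1-|\zeta_1|^2)+(1-\beta^2)\Re\zeta_1\Big]\geq\frac c{(1+\beta)^2}\,,
\]
by the choice of~$U$. As $|b-1|\leq C(1+\beta)^{-2}$, it follows that $|b|\asymp1$.

Choose $\xi_1$ with $\xi_1^2(1+\chi^2a\cdot a)=1$ and let $\xi:=\xi_1(1,\chi a)$, so that $\xi\cdot\xi=1$. By~\eqref{coords}, $x\cdot\xi=t_0e^\tau$, where $t_0:=\chi T\xi_1$ and
\begin{equation}\label{tau}
\tau:=\log z_0+\log\Big(1+\frac{z_1+a\cdot z'}T\Big)=\frac{y_1+a\cdot y'}L+O\Big(\frac{|y|^2}{L^2}\Big)\,.
\end{equation}
The number $\sigma_0:=t_0^{-2}=T^{-2}(\chi^{-2}+b-1)$ satisfies $1+\sigma_0=b/T^2$ and, by~\eqref{small},
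\begin{equation}\label{sigma}
\Im\sigma_0>0\,,\qquad\frac{|\sigma_0|}{\Im\sigma_0}\leq C\Big(1+\frac{(1+\beta)^2}{\chi^2}\Big)\leq CL\de\,.
\end{equation}
In particular $t_0$ is not real, so $f(t_0)\neq0$. We define
\[
u_\zeta:=(x_0/\chi)^{-\ga}f(t_0e^\tau)/f(t_0)\,.
\]

\emph{Step 2: the logarithmic derivative of $f$.} The zeros $t_j$ of $f$ are real and symmetric about the origin. With $t=t_0e^\tau$ and $\sigma=t^{-2}$, we can therefore write
\[
\frac{tf'(t)}{f(t)}=\sum_{j=1}^N\frac1{1-t_j^2\sigma}=:L(\beta+w)\,.
\]
Let $w_0$ be the value of $w$ at $\tau=0$. Then $\Im w_0\geq0$. If $|\sigma-\sigma_0|\leq\frac12\Im\sigma_0$, then $|1-t_j^2\sigma|\geq\frac12|1-t_j^2\sigma_0|$, and so
\[
\Big|\frac{dw}{d\sigma}\Big|\leq\frac4L\sum_j\frac{t_j^2}{|1-t_j^2\sigma_0|^2}=\frac{4\Im w_0}{\Im\sigma_0}\,.
\]
Denoting by a dot the derivative in $\tau$, we infer from~\eqref{sigma} that
\begin{equation}\label{wdot}
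|\dot w|\leq CL\de\,|w_0|\qquad\text{for }|\tau|\leq c/(L\de)\,.
\end{equation}

In terms of $\Theta:=tf'/f$, Equation~\eqref{ode} reads as
\[
(1+\sigma)(\dot\Theta+\Theta^2-\Theta)+(d-2\ga)\Theta+\la-d\ga=0\,.
\]
We evaluate this at $\tau=0$, divide by $\mu^2$ and use $\la/\mu^2=1+\beta^2+\beta T^2/L$. The result is
\[
\mathsf q(\beta+w_0)=-\frac1L\Big[b\,\dot w(0)+(dT^2-b)w_0-(b-1)\beta-(d+1)\frac\beta{\chi^2}\Big]\,.
\]
By~\eqref{small} and~\eqref{wdot}, the right-hand side is $O(\de(1+|w_0|))$.

Let $\widetilde Z$ be the second root of~$\mathsf q$. From $Z\widetilde Z=(1+\beta^2)/b$ we get $|\widetilde Z|\asymp|Z|$. Since $1/Z+1/\widetilde Z$ is real, $\Im\widetilde Z=-|\widetilde Z/Z|^2\Im Z\leq-c$. Moreover, $\widetilde Z-\beta=2\beta(b^{-1}-1)-\zeta_1$ is bounded. As $\Im w_0\geq0$, these facts give $|\beta+w_0-\widetilde Z|\geq c(1+|w_0|)$. The factorization
\[
\mathsf q(\beta+w_0)=b\,(w_0-\zeta_1)(\beta+w_0-\widetilde Z)
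\]
then shows that $w_0=\zeta_1+O(\de)$. Together with~\eqref{tau} and~\eqref{wdot}, this yields, for $|y|\leq c/\de$,
\begin{equation}\label{intw}
L\int_0^\tau w=\zeta_1(y_1+a\cdot y')+O\big(\de(1+|y|)^2\big)\,.
\end{equation}

\emph{Step 3: conclusion.} Since $L\beta=\ga T^2$, we have
\[
\log u_\zeta-L\int_0^\tau w=\ga\Big[T^2\tau-\log\frac{x_0}\chi\Big]=\ga\Big[-\frac{\log z_0}{\chi^2}+g(z_1)+T^2\log\Big(1+\frac{a\cdot z'}{T+z_1}\Big)\Big]\,,
\]
where $g(s):=T^2\log(1+s/T)-\log(1+Ts)$. Observe that
\[
g'(s)=-\frac{Ts}{\chi^2(T+s)(1+Ts)}\,.
\]
Hence the first two terms contribute $O(\ga\chi^{-2}\mu^{-2}|y|^2)$, which is $O(\de|y|^2)$ by~\eqref{small}. The third contributes $\beta\,a\cdot y'+O(|y|^2/L)$, because $\beta|a|\leq C$. Adding~\eqref{intw} and recalling that $(\beta+\zeta_1)a=\zeta'$, the lemma follows.
\end{proof}

\subsection{The upper bound}
We now superpose the functions $u_\zeta$ so as to match the Cauchy data of $v$ on $\{y_1=0\}$ to high order. Let $D_r\subset\CC^d$ be the closed polydisc of radius~$r$, and let $I_K$ be the set of multi-indices $\nu$ with $\nu_1\leq1$ and $|\nu|\leq K$.

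\begin{lemma}\label{L.poly}
There is a constant $C_1=C_1(d)$ such that, for all $K\geq1$ and $c_\nu\in\CC$,
\[
\sum_{\nu\in I_K}|c_\nu|\leq C_1^K\sup_{\zeta\in U}\Big|\sum_{\nu\in I_K}c_\nu\zeta^\nu\Big|\,.
\]
\end{lemma}

\begin{proof}
Write the polynomial as $R=R_0(\zeta')+\zeta_1R_1(\zeta')$. The map
\[
\zeta(s):=\frac i{1+s\cdot s}\,(1-s\cdot s,2s)\,,\qquad s\in\CC^{d-1},\quad s\cdot s\neq-1\,,
\]
parametrizes $Q':=Q\setminus\{\zeta_1=-i\}$, and $(1+s\cdot s)^KR(\zeta(s))$ is a polynomial of degree at most~$2K$. Applying the Cauchy estimates on a ball contained in the preimage of~$U$, we get $|R|\leq C^K\sup_U|R|$ on any fixed compact subset of~$Q'$. Above each $\zeta'$ near $(1,0,\dots,0)$ there are two points of~$Q'$, whose first coordinates are opposite and close to $\pm i\sqrt2$. So $R_0$ and $R_1$ are bounded by $C^K\sup_U|R|$ on a fixed ball, and a bound of the same form holds for the sum of the moduli of their coefficients.
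\end{proof}

The next lemma is an estimate of Cauchy--Kovalevskaya type, which we prove with a majorant norm of the classical kind.

\begin{lemma}\label{L.CK}
Given $r\geq1$, if $\ep$ is small and $\mu$ is large, every function $F$ holomorphic near $D_{4dr}$ satisfies
\[
\sup_{D_{r/(2d)}}|F|\leq C_r\Big(\sup_{D_{4dr}}|PF|+\sum_{\nu_1\leq1}|\pd^\nu F(0)|\frac{(2dr)^{|\nu|}}{|\nu|!}\Big)\,.
\]
\end{lemma}

\begin{proof}
Fix an integer $n\geq4r$ and set
\[
\|F\|_n:=\sum_\nu|\pd^\nu F(0)|\,\frac{r^{\nu_1}(2dr)^{|\nu'|}}{(|\nu|+n)!}\,.
\]
This norm is at most $C\sup_{D_{4dr}}|F|$. It controls $\sup_{D_{r/(2d)}}|F|$, because $|\nu|!\leq d^{|\nu|}\nu!$ and $(|\nu|+n)!\leq2^{|\nu|+n}|\nu|!\,n!$. Comparing coefficients, one finds
\[
\|y_jF\|_n\leq2dr\|F\|_n\,,\qquad\|\pd^\iota F\|_{n+2}\leq\frac{n^{|\iota|-2}}{r^{\iota_1}(2dr)^{|\iota'|}}\|F\|_n\quad\text{for }|\iota|\leq2\,.
\]
By the first inequality, multiplication by a holomorphic function has norm at most $C$ times the supremum of that function on $D_{4dr}$. The terms of $\|F\|_n$ with $\nu_1\geq2$ add up to $r^2\|\pd_1^2F\|_{n+2}$. By~\eqref{P},
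\[
r^2\|\pd_1^2F\|_{n+2}\leq r^2\|PF\|_{n+2}+\Big(\frac{d-1}{4d^2}+\frac{r^2}{n^2}+C_r\ep\Big)\|F\|_n\,.
\]
The last term can be absorbed when $\ep$ is small.
\end{proof}

We can now prove part (i). We may assume that $\de$ is small, since otherwise $\psi=0$ gives the estimate. Recall that $v$ extends to an entire function. Our constants will depend on $v$ only through its suprema on complex balls, so we can use the frame of Section~\ref{S.eig}.

Let $K:=\lfloor c_1\log(1/\de)\rfloor$, with $c_1=c_1(d)>0$ small. By Lemma~\ref{L.plane}, on $D_K$ we have $|u_\zeta|\leq e^{CK}$ and $|u_\zeta-e^{\zeta\cdot y}|\leq\de e^{CK}$. The Cauchy estimates then give
\[
|\pd^\nu u_\zeta(0)-\zeta^\nu|\leq\de e^{CK}\leq\tfrac12C_1^{-K}\qquad\text{for }\nu\in I_K\,.
\]
Consequently, Lemma~\ref{L.poly} remains true with $\pd^\nu u_\zeta(0)$ in place of $\zeta^\nu$ and $2C_1^K$ in place of~$C_1^K$. By duality, the absolutely convex hull of the vectors $(\pd^\nu u_\zeta(0))_{\nu\in I_K}$, $\zeta\in U$, contains the $\ell^\infty$ ball of radius $\frac14C_1^{-K}$.

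For any fixed $R\geq1$ and all $K\geq R$, we have $|\pd^\nu v(0)|\leq C_R(K/R)^K$ on~$I_K$. Hence there is a finite linear combination $u$ of the functions $u_\zeta$ such that
\[
\pd^\nu u(0)=\pd^\nu v(0)\quad\text{for }\nu\in I_K\,,\qquad\sup_{D_K}|u|\leq C_R(C_2K/R)^K\,,
\]
where $C_2\geq1$ depends only on~$d$.

Choose $r$ such that $\overline B$ lies in the interior of $D_{r/(2d)}$, and apply Lemma~\ref{L.CK} to $F:=u-v$. By~\eqref{P}, $PF=-Pv=O(\ep)$. The sum in the lemma involves only indices with $|\nu|>K$. Take $R\geq8dr$, and use the Cauchy estimates on $D_K$ for $u$ and on $D_R$ for~$v$. This bounds the sum by $C_R(4drC_2/R)^K$, which is $O(\de^m)$ if $R$ is large in terms of $r$ and~$m$. Therefore
\[
\|\Re u-v\|_{C^k(B)}\leq C(\ep+\de^m)\leq C(\ep+L^{-m})\,.
\]
As $\Re u$ is a real rescaled eigenfunction, part (i) is proved.

\subsection{The minimum of the potential}
Let $p=p_0$ and $\la=\la_N$. By~\eqref{labounds}, $\ep=\ga(\ga+1)/\la^2\geq(2N+d)^{-2}$. We may again assume that $\ep$ is small. Then $N$ is large, and so is $\mu\geq N$.

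Take a ball $B'\supset\overline B$, centered at the origin, on which $\De+1$ has trivial Dirichlet kernel. By~\eqref{P} and the Schauder estimates, there is a unique solution of $Pu=0$ in $B'$ with $u=v$ on~$\pd B'$, and
\[
\|u-v\|_{C^{k+2}(B')}\leq C\ep\,.
\]
Since $P$ commutes with the orthogonal group, $u$ has parity $(-1)^N$, and each component $u_l$ of its expansion in spherical harmonics solves $Pu_l=0$. The regular solution of the radial equation is unique up to a factor, so $\sum_{l\leq N}u_l$ is the restriction of a rescaled eigenfunction. The remainder is annihilated by~$P$, and its $L^2(B')$ norm is at most $N^{-2}\|\De_\SS u\|_{L^2(B')}\leq C\ep$. Interior elliptic estimates give part (ii).

\subsection{The lower bound}
It suffices to treat $k=0$. If (iii) fails, there is a sequence with $\mu\to\infty$ along which $\|\psi_p-v\|_{C^0(B)}=o(\min\{1,\ep\})$. The coefficients of $P$ are $O(1+\ep)$, so
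\[
\ep^{-1}Pv=\ep^{-1}P(v-\psi_p)\to0
\]
as distributions on~$B$. Along a subsequence, $1/(1+L)\to s\in[0,1]$ and $\theta$ converges. Then~\eqref{P} gives
\[
s\theta Av=\big(2(1-s)\,e\cdot y+s|y|^2\big)v\,,
\]
where the unit vector $e$ accounts for the choice of frames. By analyticity, this holds on all of~$\RR^d$. As $v\neq0$, we must have $s\theta>0$. Thus
\begin{equation}\label{over}
\theta Av=(e'\cdot y+|y|^2)v\qquad\text{with }\theta>0\,,\ e'\in\RR^d\,.
\end{equation}

Let $v=\sum_nv_n$ be the expansion in homogeneous polynomials. The first nonzero term $v_l$ is harmonic, so $Av_l=l(l+2d-3)v_l$, and~\eqref{over} forces $l=0$. Normalize $v_0=1$. The terms of degree one and two in~\eqref{over} read as
\[
2(d-1)\theta\,v_1=e'\cdot y\,,\qquad\theta Av_2=(e'\cdot y)v_1+|y|^2\,.
\]
The right-hand side of the second identity is therefore at least $1$ on the unit sphere. But $\De v_2=-1$, so the spherical mean of the left-hand side is $-\theta(d-1)/d<0$. This contradiction completes the proof of Theorem~\ref{T1}.

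\subsection{Proof of Corollary~\ref{C1}}\label{S.cor}
We return to the original units and assume, as we may, that $C_0\geq d-1$. By~\eqref{labounds}, all eigenvalues satisfy $\la\leq C\ka^{-2}$, and the two largest ones are comparable to $\ka^{-2}$ as $\ka\to0$.

In (i) we thus have $\ka\leq C\la^{-1/2}$ and $\mu^2=\la+O(1)$. Hence $L\asymp\la^{1/2}$ and $\ep\asymp\la^{-3/2}$, and Theorem~\ref{T1} applies with $m=3$. Using it on a larger ball, we see that replacing $\mu$ by $\la^{1/2}$ adds an error $O(\la^{-1})$.

In (ii), Lemma~\ref{L.eq} gives $\ep\geq\frac34\ka^2/\mu^2\geq c\ka^4$, whence the lower bound. For the upper bound, take one of the two largest eigenvalues and $\dist(p,p_0)=\ka^{1-s}$, with $s>0$ small. Then $L\asymp\ka^{-s}$ and $\ep\asymp\ka^{4-s}$, and we choose $m\geq4/s$. If $v$ is even or odd, we take $p=p_0$ and the eigenvalue of the right parity.

For (iii), note that
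\[
L\asymp\min\{\mu\rho,\mu/\ka\}\,,\qquad\mu^{-3}|\nabla W(p)|=\frac{2\ep L}{1+L}\,.
\]
By Theorem~\ref{T1}, it only remains to show that $\mu_j\rho_j\to\infty$ is necessary. If $\mu_j\rho_j$ is bounded along a subsequence, the geodesic symmetry about $p_0$ converges, in the rescaled coordinates and along a further subsequence, to the reflection in some point $y_0$. A solution that can be approximated on every ball is then even or odd about~$y_0$. This is not the case for $v=\int_{\SS^{d-1}}(1+i\xi_1)e^{iy\cdot\xi}\,d\xi$, because $\arctan\xi_1+y_0\cdot\xi$ is never constant on the sphere.\qed

\section{The Coulomb operator and other radial potentials}\label{S.rad}

\subsection{A dual formulation}\label{S.dual}
We place ourselves in the setting~\eqref{semi} and write $h=h_j$. On a compact set $\Om\subset\{V<E\}$ near which $V$ is smooth, we have $\mu\asymp1/h$, and the operators that annihilate the functions $\psi_p$ converge smoothly to $\De+1$, uniformly in~$p$. If $B'\supset\overline B$ is a ball centered at the origin, elliptic estimates give
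\begin{equation}\label{ell}
\|\psi_p-v\|_{C^k(B)}\leq C\|\psi_p-v\|_{L^2(B')}+o(1)\,.
\end{equation}

Given $\eta>0$, let $\cF$ be the set of real functions $f\in L^2(B')$ such that $\|f\|_{L^2}\leq1$ and $\int f\,(v\circ O)\geq\eta$ for some orthogonal matrix~$O$. This set is weakly compact and rotation invariant. We call $p$ \emph{exceptional} if some $f\in\cF$ is orthogonal to all the functions~$\psi_p$; this does not depend on the frame.

If $v$ is at $L^2(B')$ distance at least $\eta$ from the rescaled eigenspace, its normalized projection on the orthogonal complement belongs to~$\cF$, so $p$ is exceptional. In view of~\eqref{ell}, the volume estimates in Theorems~\ref{T2} and~\ref{T3} will follow from the same estimates for the exceptional set, for each $v$, $B'$ and~$\eta$. We can assume that $\cF$ is not empty.

The entire functions $\hat f(\xi):=\int f(y)e^{i\xi\cdot y}dy$, $f\in\cF$, form a compact family for locally uniform convergence. None of them vanishes identically on $\SS^{d-1}$. Indeed, the expansion in Bessel functions and spherical harmonics shows that $v\circ O$ is a locally uniform limit of superpositions of the plane waves $e^{i\xi\cdot y}$, $\xi\in\SS^{d-1}$.

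\subsection{Proof of Theorem~\ref{T2}}
Let $\Lambda_j$ be the set of angular momenta of~$\la_j$. For each $l\in\Lambda_j$, the complexified eigenspace contains the products of all the spherical harmonics of degree $l$ with some nonzero solution of
\begin{equation}\label{rad}
\phi''+(d-1)\frac{a'}a\phi'+\Big(\frac{E_j-V}{h^2}-\frac{l(l+d-2)}{a^2}\Big)\phi=0\,.
\end{equation}
Evaluating the quadratic form on such a product gives $h^2l^2\leq\sup a^2(E_j-V)$. So $l\leq C/h$, and therefore $m_j\leq Ch^{2-d}\,\#\Lambda_j$. This reduces the last assertion of the theorem to the equivalence.

Suppose first that $\#\Lambda_j\to\infty$. The exceptional set is a union of spheres $\{\rho=\mathrm{const}\}$. The key point is that two of them cannot be a large but bounded number of wavelengths apart.

\begin{lemma}\label{L.two}
Let $I$ be a compact interval of radii, away from the poles, on which $V<E$. There is $t_0>0$ such that, for every $t_1>t_0$ and all large enough $j$, no two exceptional radii $\rho,\rho^*\in I$ satisfy $t_0h\leq\rho^*-\rho\leq t_1h$.
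\end{lemma}

\begin{proof}
Suppose that there are such radii $\rho_j,\rho^*_j$ for infinitely many~$j$. Fix $\omega_0\in\SS^{d-1}$ and consider the points $p_j=(\rho_j,\omega_0)$ and $p_j^*=(\rho_j^*,\omega_0)$. We use the frames consisting of $\pd_\rho$ and a fixed orthonormal basis of $\omega_0^\perp\cong\RR^{d-1}$, divided by~$a$. Let $f_j,f_j^*\in\cF$ annihilate the rescaled eigenspaces at these points. Along a subsequence, $f_j\rightharpoonup f$, $f_j^*\rightharpoonup f^*$ and $\mu_j(\rho_j^*-\rho_j)\to t\geq ct_0$, where $\mu_j$ is the wave number at~$p_j$.

Fix a unit vector $e\perp\omega_0$. For $\tau\in\CC$, put $l:=\tau\mu_ja(\rho_j)$ and define, for $\omega$ near~$\omega_0$,
\[
\Phi^i_\tau(\rho,\omega):=\phi^i_\tau(\rho)\,(\omega\cdot\omega_0+\sqrt{-1}\,\omega\cdot e)^l\,,\qquad i=1,2\,.
\]
Here $\phi^1_\tau$ and $\phi^2_\tau$ are the solutions of~\eqref{rad} with Cauchy data $(1,0)$ and $(0,\mu_j)$ at~$\rho_j$. These functions are entire in~$\tau$. When rescaled at $p_j$, they converge locally uniformly in $(\tau,y)$ to
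\[
\cos(\nu y_1)\,e^{i\tau e\cdot y'}\quad\text{and}\quad\nu^{-1}\sin(\nu y_1)\,e^{i\tau e\cdot y'}\,,\qquad\nu^2:=1-\tau^2\,.
\]
When rescaled at $p_j^*$, they converge to the same functions with $y_1+t$ in place of~$y_1$.

Consider the entire function
\[
\mathsf D_j(\tau):=\det\begin{pmatrix}\int f_j\,(\Phi^1_\tau)_{p_j}&\int f_j\,(\Phi^2_\tau)_{p_j}\\[1mm]\int f^*_j\,(\Phi^1_\tau)_{p^*_j}&\int f^*_j\,(\Phi^2_\tau)_{p^*_j}\end{pmatrix}.
\]
If $l\in\Lambda_j$, the angular factor is a spherical harmonic, so a nontrivial combination of $\Phi^1_\tau$ and $\Phi^2_\tau$ is an eigenfunction and $\mathsf D_j(\tau)=0$. Thus $\mathsf D_j$ has at least $\#\Lambda_j$ zeros in a fixed interval. By Hurwitz's theorem, the locally uniform limit of $\mathsf D_j$ is identically zero. This means that
\begin{equation}\label{ident}
\hat f(\nu,\tau e)\,\hat f^*(-\nu,\tau e)=e^{2i\nu t}\,\hat f(-\nu,\tau e)\,\hat f^*(\nu,\tau e)
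\end{equation}
for all $e$ and all $(\nu,\tau)=(\cos\varphi,\sin\varphi)$ with $\varphi\in\CC$.

Let $\varphi$ range over a fixed closed disc on which $\Im\cos\varphi>0$. The right-hand side of~\eqref{ident} is then at most $Ce^{-ct}$ in modulus. The maximum over $e$ and $\varphi$ of the modulus of the left-hand side is a continuous function of $(f,f^*)\in\cF\times\cF$. It never vanishes. Otherwise $\hat f(\xi_1,\xi')\hat f^*(-\xi_1,\xi')$ would be zero on $\SS^{d-1}$ by analytic continuation in~$\varphi$, whereas both factors are nontrivial analytic functions on this connected manifold. By compactness, the maximum is bounded below by a positive constant. So $t$ is bounded in terms of $\cF$ alone, which is a contradiction if $t_0$ is large.
\end{proof}

By the lemma, the exceptional radii in any subinterval of $I$ of length $t_1h$ form a set of diameter at most $t_0h$. Their total measure is thus at most $Ct_0/t_1$ for large~$j$. As $t_1$ is arbitrary, (ii) follows.

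Conversely, suppose that $\#\Lambda_j=n$ along a subsequence, and take $v:=\int_{\SS^{d-1}}e^{iy\cdot\xi}d\xi$. We claim that $\inf_{p\in\Om}\cE(\la_j,p)$ stays bounded away from zero along it. Every eigenfunction is annihilated by
\[
\prod_{l\in\Lambda_j}(\mu a)^{-2}\big(\De_{\SS^{d-1}}+l(l+d-2)\big)\,,
\]
where $\mu a$ is evaluated at the base point. If the claim were false, rescaling and passing to the limit in the sense of distributions would give $\prod_{i=1}^n(\De_{y'}+\tau_i^2)v=0$ for some real numbers $\tau_i$, on $B$ and hence on~$\RR^d$. This is impossible, since $\prod_i(\tau_i^2-|\xi'|^2)$ does not vanish identically on $\SS^{d-1}$. (Obstructions of this type appear in~\cite{tori,billiards}.)\qed

\begin{remark}\label{R.sharp}
Consider the Laplacian on $\SS^{d-1}\times(\RR/2\pi s\mathbb Z)$, with $s^2$ irrational. The eigenvalue $l(l+d-2)$ has a single angular momentum and multiplicity comparable to $l^{d-2}\asymp h^{2-d}$. So the condition $h_j^{d-2}m_j\to\infty$ cannot be relaxed to $\liminf h_j^{d-2}m_j>0$.
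\end{remark}

\begin{remark}\label{R.Coul}
The $N$th eigenspace of the Coulomb operator on $\HH^d(\ka)$ has the angular momenta $0,1,\dots,N$ (see \cite[Section 2]{EGP}). If $E<-\alpha$, which is the limiting bottom of the essential spectrum in the normalization~\eqref{semi}, then $N\asymp\ka^{-1/2}$. Also, $\sinh^2\!\rho\,(E'+\alpha\coth\rho)$ is bounded above for $E'<-\alpha$. Theorem~\ref{T2} thus shows that, as $\ka\to0$, Coulomb eigenfunctions approximate every solution of~\eqref{Helm} around most points of the allowed region.
\end{remark}

\section{Operators without symmetry}\label{S.gen}

In this section we prove Theorem~\ref{T3}. We first show that the rescaled kernels of the spectral projectors converge to bounded positive operators on $L^2(\SS^{d-1})$. We then show that most translates of such an operator are almost diagonal, which is incompatible with being annihilated by an element of~$\cF$.

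\subsection{Local limits of the spectral projectors}

\begin{lemma}\label{L.mass}
There is a compact set $\Om\subset\{V<E\}$ such that, for large $j$, every eigenfunction of $\la_j$ with $\|\psi\|_{L^2(M)}=1$ satisfies
\[
\int_\Om\psi^2\geq c\,,\qquad\int_{B(p,r)}\psi^2\leq Cr\quad\text{for }p\in\Om\text{ and }r\geq h\,.
\]
\end{lemma}

\begin{proof}
If the first bound fails for every $\Om$, there is a sequence of normalized eigenfunctions whose mass in each set $\{V\leq E-s\}$, $s>0$, tends to zero. Then
\[
\|h\nabla\psi\|_{L^2}^2+\int(V-E_j)_+\psi^2=\int(E_j-V)_+\psi^2\to0\,,
\]
so all the mass concentrates on $\{V=E\}$. Let $X$ be a compactly supported vector field with $XV=1$ near this set. Multiplying the equation by $X\psi$ and integrating by parts gives
\[
\int(XV)\psi^2=O\big(\|h\nabla\psi\|_{L^2}^2+h\|h\nabla\psi\|_{L^2}\big)\to0\,.
\]
This is absurd, since the left-hand side tends to~$1$.

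For the second bound we use the Rellich--Morawetz identity. Fix $r_0>0$ so small that $q:=E_j-V\geq c$ on the balls $B(p,r_0)$, $p\in\Om$, and that these balls are within the injectivity radius. Set $\Psi(r):=\int_{B(p,r)}(h^2|\nabla\psi|^2+q\psi^2)$. Testing the equation against $2r\pd_r\psi+(d-1)\psi$ yields
\[
(1+O(r))\Psi(r)=\int_{\pd B(p,r)}\Big[r\big(2h^2(\pd_r\psi)^2-h^2|\nabla\psi|^2+q\psi^2\big)+(d-1)h^2\psi\,\pd_r\psi\Big]\,.
\]
The right-hand side is at most $(r+Ch)\Psi'(r)$. Integrating this differential inequality, we get $\Psi(r)\leq C(r+h)\Psi(r_0)\leq C(r+h)$ for $r\leq r_0$. For $r\geq r_0$ the bound is trivial.
\end{proof}

Let $\{\psi^i\}$ be a real orthonormal basis of the eigenspace of~$\la_j$. For $p\in\Om$, set
\[
K_{j,p}(y,\tilde y):=h^{d-1}\sum_{i=1}^{m_j}\psi^i_p(y)\psi^i_p(\tilde y)\,.
\]
For a compactly supported distribution $f$, the associated quadratic form is
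\begin{equation}\label{Kff}
K_{j,p}[f]=\max_{\|\psi\|_{L^2(M)}=1}\big|\langle f,h^{(d-1)/2}\psi_p\rangle\big|^2\,,
\end{equation}
where $\psi$ ranges over the complexified eigenspace. By Lemma~\ref{L.mass}, the functions $u=h^{(d-1)/2}\psi_p$ satisfy
\begin{equation}\label{AH}
\int_{|y|<R}|u|^2\leq CR\qquad\text{for }1\leq R\leq c/h\,.
\end{equation}
By elliptic estimates and~\eqref{Kff}, the kernels $K_{j,p}$ are therefore locally uniformly bounded together with all their derivatives.

In particular $K_{j,p}(0,0)\leq C$, while $\int_\Om K_{j,p}(0,0)\,d\!\Vol(p)\geq ch^{d-1}m_j$. This shows that $m_j=O(h^{1-d})$. Under the hypothesis of the theorem, it also shows that for some $\theta>0$ the sets
\begin{equation}\label{Gj}
G_j:=\{p\in\Om:K_{j,p}(0,0)\geq2\theta\}
\end{equation}
satisfy $\liminf\Vol(G_j)>0$.

We recall a theorem of Agmon and H\"ormander \cite[Theorem 7.1.27]{Hor}: a solution of~\eqref{Helm} that satisfies~\eqref{AH} for all $R\geq1$ is of the form $\int_{\SS^{d-1}}g(\xi)e^{iy\cdot\xi}d\xi$, with $\|g\|_{L^2}$ bounded in terms of $C$ and~$d$. Let $K$ be a locally uniform limit of kernels $K_{j,p_j}$. Applying this theorem to a limit of the maximizers in~\eqref{Kff}, we obtain $K[f]\leq C_3\|\hat f\|^2_{L^2(\SS^{d-1})}$ for a fixed constant~$C_3$. Hence there is an operator $\Pi$ on $L^2(\SS^{d-1})$, with $0\leq\Pi\leq C_3$, such that $K[f]=\langle\Pi\hat f,\hat f\rangle$. If we set
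\[
q_y(F,G):=\big\langle\Pi(e^{iy\cdot\xi}F),e^{iy\cdot\xi}G\big\rangle\,,
\]
then
\begin{equation}\label{transl}
K(y,y)=q_y(1,1)\,,\qquad K[f(\cdot-y)]=q_y(\hat f,\hat f)\,.
\end{equation}

\subsection{Almost diagonalization}
Let $B_R$ be the ball $\{|y|<R\}$. The following lemma uses the almost orthogonality argument of C\'ordoba and Fefferman from restriction theory.

\begin{lemma}\label{L.caps}
If $F$ and $G$ are indicator functions of disjoint measurable subsets of $\SS^{d-1}$, then $R^{-d}\int_{B_R}|q_y(F,G)|^2dy\to0$ as $R\to\infty$, uniformly in $0\leq\Pi\leq C_3$.
\end{lemma}

\begin{proof}
Since $|q_y(F,G)|\leq C_3\|F\|_{L^2}\|G\|_{L^2}$, we may assume that both sets are compact. Partition the sphere into cells $S_i$ of diameter $O(1/R)$ and measure comparable to $R^{1-d}$, and pick $\xi^i\in S_i$. Let $q_{ii'}(y):=q_y(F1_{S_i},G1_{S_{i'}})$. By Bessel's inequality,
\[
\sum_{i,i'}|q_{ii'}(y)|^2\leq\max_{i'}|S_{i'}|\,\sum_i\big\|\Pi(e^{iy\cdot\xi}F1_{S_i})\big\|_{L^2}^2\leq CR^{1-d}\,.
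\]

Take a Schwartz function $\vartheta$ with $|\vartheta|\geq1$ on $B_1$ and spectrum in~$B_1$. The spectrum of $\vartheta(y/R)q_{ii'}(y)$ lies in a ball of radius $C/R$ centered at $\xi^i-\xi^{i'}$. Suppose that a point $\omega$ belongs to this ball and that $q_{ii'}\not\equiv0$. Then $|\omega|\geq c$ for large~$R$, because the two sets are at a positive distance. Moreover, $S_i$ is contained in the zone
\[
\big\{\xi\in\SS^{d-1}:\big|2\xi\cdot\omega-|\omega|^2\big|\leq C/R\big\}\,,
\]
whose measure is $O(R^{-1/2})$, and each $i$ allows only $O(1)$ values of~$i'$. So the spectra overlap at most $CR^{d-3/2}$ times. By Plancherel's theorem,
\[
\int_{B_R}|q_y(F,G)|^2dy\leq CR^{d-3/2}\sum_{i,i'}\int|\vartheta(y/R)q_{ii'}(y)|^2dy\leq CR^{d-1/2}\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{L.flat}
Let $\cF$ be as in Subsection~\ref{S.dual}. There is $\theta'>0$ such that the sets
\[
Y_R(\Pi):=\Big\{y\in B_R:\ q_y(1,1)\geq\theta,\ \min_{f\in\cF}q_y(\hat f,\hat f)\leq\theta'\Big\}
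\]
satisfy $|Y_R(\Pi)|=o(R^d)$ as $R\to\infty$, uniformly in $0\leq\Pi\leq C_3$.
\end{lemma}

\begin{proof}
The functions $\hat f$ form a compact subset of $C(\SS^{d-1})$, and by analyticity each of them vanishes only on a null set. So there is $s>0$ such that $\{|\hat f|\leq2s\}\subset\SS^{d-1}$ has measure at most $\theta/(4C_3)$ for all $f\in\cF$.

Given $s_1\in(0,s)$, we partition the sphere into sets $A_1,\dots,A_n$ so small that every $\hat f$ is uniformly within $s_1$ of a step function $\sum_iF_i1_{A_i}$. Given $s_2>0$, Lemma~\ref{L.caps} shows that, for all $y\in B_R$ outside a set of measure $o(R^d)$,
\[
|q_y(1_{A_i},1_{A_{i'}})|\leq s_2\qquad\text{whenever }i\neq i'\,.
\]
Fix such a point $y$ with $q_y(1,1)\geq\theta$. The numbers $w_i:=q_y(1_{A_i},1_{A_i})$ satisfy $0\leq w_i\leq C_3|A_i|$ and $\sum_iw_i\geq\theta-n^2s_2$. The sets $A_i$ with $|F_i|<s$ are contained in $\{|\hat f|\leq2s\}$, so they contribute at most $\theta/4$ to this sum. Therefore, for every $f\in\cF$,
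\[
q_y(\hat f,\hat f)\geq\sum_i|F_i|^2w_i-Cs_1-Cn^2s_2\geq\tfrac34s^2\theta-Cs_1-Cn^2s_2\,.
\]
Choosing first $s_1$ and then $s_2$ small, this is at least $\frac12s^2\theta$. We can thus take $\theta':=\frac14s^2\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{T3}}
We must show that the set of exceptional points in~\eqref{Gj} has volume tending to zero. Suppose that its volume is at least $c_2>0$ along a subsequence, and fix a large~$R$. The set $\Om$ can be covered by at most $C(Rh)^{-d}$ balls $B(p,R/\mu)$ with $p\in\Om$. In one of them, centered at a point $p_j$, the exceptional points of $G_j$ occupy a proportion at least $c_2/C$ of the volume. The constant $C$ does not depend on~$R$.

Passing to a subsequence, $K_{j,p_j}$ converges locally uniformly to a kernel~$K$, with associated operator~$\Pi$. For $|y|\leq R$, let $p_j(y):=\exp_{p_j}(y/\mu)$, endowed with the parallel transported frame. Then $K_{j,p_j(y)}$ converges to $K(y+\cdot\,,y+\cdot)$, locally uniformly and uniformly in $|y|\leq R$.

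If $p_j(y)$ is an exceptional point of $G_j$, then $K_{j,p_j(y)}(0,0)\geq2\theta$ and $K_{j,p_j(y)}[f]=0$ for some $f\in\cF$. By~\eqref{transl}, all such $y$ belong to $Y_R(\Pi)$ once $j$ is large. Hence $|Y_R(\Pi)|\geq c\,R^d$, with $c>0$ independent of~$R$. For $R$ large enough this contradicts Lemma~\ref{L.flat}, and the theorem follows.\qed

\end{document}
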